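\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\title{Regular Variation of Tempered Stable Distributions:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rd}{\mathrm d}
\newcommand{\rE}{\mathrm E}
\newcommand{\rP}{\mathrm P}
\newcommand{\sph}{\mathbb S}

\begin{document}
\maketitle

\begin{abstract}
Grabchak proved that a $p$-tempered $\alpha$-stable distribution, its L\'evy
measure, and its Rosi\'nski measure have regularly varying tails together or
not at all, for every tail index $\varrho>\alpha\vee0$. His argument rests on a
Tauberian theorem of Wiener type. We give a short proof of the full theorem,
including the constant relating the tails, which invokes no Tauberian theorem.
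The hard implication follows from one change of variable and the Weierstrass
approximation theorem.
\end{abstract}

\section{Introduction}

Rosi\'nski \cite{Rosinski} introduced tempered stable distributions, and
Grabchak \cite{Grabchak} enlarged the class to that of $p$-tempered
$\alpha$-stable distributions, with $\alpha<2$ and $p>0$. Such a distribution
$\mu$ is usually specified by its Rosi\'nski measure $R$, of which its L\'evy
measure $M$ is a scale mixture. The main theorem of \cite{Grabchak} says that
regular variation with index $\varrho>\alpha\vee0$ passes between $\mu$, $M$,
and $R$ in all directions. For $\varrho<2$ this determines, in terms of $R$,
when $\mu$ is attracted to a $\varrho$-stable law.

The difficulty lies in passing from $M$ to $R$, because the mixing has to be
undone. In \cite{Grabchak} this is done with the Wiener-type theory of Mellin
convolutions \cite[Theorems 4.4.2 and 4.9.1]{BGT}. That requires a zero-free
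Mellin transform and a summability condition, which is checked in three ranges
of $\alpha$. General inverse theorems for scale mixtures are given in
\cite[Theorem 2.3]{JMRS} and \cite{DMRS}. They are proved by combining vague
compactness with Fourier analysis of tempered distributions. One can also view
the radial density of $M$ as a Laplace transform and combine Karamata's
Tauberian theorem with the monotone density theorem \cite[Section 1.7]{BGT}.
The class is studied further in the monograph \cite{Book}, whose treatment we
have not been able to consult.

Our aim is to show that none of these theorems is needed. The tail of $M$ is an
average of the tail of $R$ against a fixed measure $\nu$. Dilating the argument
of the tail by $(n+1)^{1/p}$ has the effect of multiplying $\nu$ by
$e^{-nt^p}$. Regular variation of $M$ therefore controls the averages against
all polynomials in $e^{-t^p}$, and hence against narrow bump functions. Since a
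tail is monotone, these averages determine it. The argument is the same for all
$\alpha$ and $p$, and for all sets of directions, including those of limiting
mass zero.

The tools are classical. The use of polynomials in an exponential is Karamata's
idea \cite{Karamata}. What we do is apply it directly to the tail of $R$, so
that no auxiliary function has to be formed and then differentiated. The
passage from $R$ to $M$ is the dominated convergence argument that goes back to
Breiman \cite{Breiman}. The equivalence between $\mu$ and $M$ is a general fact
about infinitely divisible laws, see \cite{EGV} for the half-line and
\cite{HL06} for $\mathbb R^d$, and it is quoted without proof in
\cite{Grabchak}. We prove it as well. For this we separate the jumps at a
fractional power of the threshold, a device used, for example, in \cite{HL07}.

Section \ref{sec:ts} defines the class and derives the mixture formula. Section
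\ref{sec:rv} states the theorem and proves everything that concerns $R$. Section
\ref{sec:id} supplies the proof of the equivalence between $\mu$ and $M$, and
can be skipped by a reader content to quote \cite{HL06}.

We write $\mu=ID(0,M,b)$ when $b\in\mathbb R^d$, $M(\{0\})=0$,
$\int(|x|^2\wedge1)M(\rd x)<\infty$, and
\begin{equation}\label{eq:LK}
\hat\mu(z)=\exp\left\{i\langle b,z\rangle+\int_{\mathbb R^d}
\left(e^{i\langle z,x\rangle}-1-\frac{i\langle z,x\rangle}{1+|x|^2}\right)
M(\rd x)\right\}.
\end{equation}
Let $\sph$ be the unit sphere of $\mathbb R^d$. For a Borel measure $\lambda$ on
$\mathbb R^d$, a Borel set $D\subset\sph$, and $r>0$, put
$$
\lambda_D(r)=\lambda\left(|x|>r,\ x/|x|\in D\right).
$$
Unspecified limits are taken as $r\to\infty$, and $C$ denotes a finite constant
that may change from line to line.

\section{$p$-Tempered $\alpha$-Stable Distributions}\label{sec:ts}

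Throughout, $\alpha<2$ and $p>0$ are fixed.

\begin{definition}
A distribution $\mu=ID(0,M,b)$ is \textbf{$p$-tempered $\alpha$-stable} if
$$
M(A)=\int_{\sph}\int_0^\infty 1_A(ru)\,r^{-1-\alpha}
\int_{(0,\infty)}e^{-r^ps}Q_u(\rd s)\,\rd r\,\sigma_0(\rd u)
$$
for a finite measure $\sigma_0$ on $\sph$ and a measurable family $\{Q_u\}$ of
measures on $(0,\infty)$ with finite Laplace transforms. Its
\textbf{Rosi\'nski measure} is
$$
R(A)=\int_{\sph}\int_{(0,\infty)}1_A(s^{-1/p}u)\,s^{\alpha/p}\,
Q_u(\rd s)\,\sigma_0(\rd u),
$$
and we write $\mu=TS^p_\alpha(R,b)$.
\end{definition}

This is the definition of \cite{Grabchak}, with the completely monotone
tempering function written in its Bernstein form. Let
$$
\nu(\rd t)=t^{-1-\alpha}e^{-t^p}\rd t,\qquad t>0.
$$
The substitution $r=ts^{-1/p}$ gives $M(A)=\int\nu(\{t:tx\in A\})R(\rd x)$.
Keeping only $t\ge1$, we get $M_\sph(r)\ge\nu([1,\infty))R_\sph(r)$. As $M$ is a
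L\'evy measure, it follows that
\begin{equation}\label{eq:small}
R_\sph(r)\le C(1+r^{-2}),\qquad r>0.
\end{equation}
In particular $R$ is $\sigma$-finite, and Tonelli's theorem yields
\begin{equation}\label{eq:mix}
M_D(r)=\int_0^\infty R_D(r/t)\,\nu(\rd t).
\end{equation}

\section{Regular Variation}\label{sec:rv}

\begin{definition}
Let $\varrho>0$ and let $\sigma\ne0$ be a finite Borel measure on $\sph$. A
measure $\lambda$ has \textbf{regularly varying tails}, written
$\lambda\in RV_{-\varrho}(\sigma)$, if $0<\lambda_\sph(r)<\infty$ for all large
$r$ and
$$
\lim_{r\to\infty}\frac{\lambda_D(tr)}{\lambda_\sph(r)}
=t^{-\varrho}\frac{\sigma(D)}{\sigma(\sph)}
$$
for every $t>0$ and every Borel set $D\subset\sph$ with $\sigma(\partial D)=0$.
\end{definition}

\begin{theorem}[Grabchak \cite{Grabchak}]\label{thm:main}
Let $\mu=TS^p_\alpha(R,b)$ have L\'evy measure $M$, and let
$\varrho>\alpha\vee0$. Then
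$$
\mu\in RV_{-\varrho}(\sigma)\iff M\in RV_{-\varrho}(\sigma)
\iff R\in RV_{-\varrho}(\sigma).
$$
When these hold, every Borel set $D\subset\sph$ with $\sigma(\partial D)=0$ and
$\sigma(D)>0$ satisfies
$$
\lim_{r\to\infty}\frac{R_D(r)}{M_D(r)}
=\frac{p}{\Gamma\left(\frac{\varrho-\alpha}{p}\right)}.
$$
\end{theorem}

From now on we normalize $\sigma(\sph)=1$. Call $h:(0,\infty)\to(0,\infty)$ a
\textbf{gauge} if it is nonincreasing and $h(tr)/h(r)\to t^{-\varrho}$ for all
$t>0$. Each of $\lambda=\mu,M,R$ has finite tails at every $r>0$, so it belongs
to $RV_{-\varrho}(\sigma)$ exactly when, for some gauge $h$,
\begin{equation}\label{eq:rv}
\lambda_D(r)/h(r)\to\sigma(D)\qquad\text{whenever }\sigma(\partial D)=0.
\end{equation}
Indeed, one may take $h=\lambda_\sph$ in one direction, and the other follows by
division.

We need Potter's bound, which is immediate for monotone functions. Given
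$0<\beta<\varrho<\gamma$, choose $r_0$ so that
$2^{-\gamma}\le h(2u)/h(u)\le2^{-\beta}$ for $u\ge r_0$. Iterating this and
using monotonicity between consecutive doublings gives
\begin{equation}\label{eq:potter}
h(u)/h(r)\le(2r/u)^\beta\vee(2r/u)^\gamma,\qquad u,r\ge r_0.
\end{equation}
Setting one of the two variables equal to $r_0$, we also get
\begin{equation}\label{eq:powers}
h(r)=O(r^{-\beta})\qquad\text{and}\qquad r^{-\gamma}=O(h(r)).
\end{equation}

The next lemma is the core of the theorem. In it,
$$
K=\int_0^\infty t^\varrho\,\nu(\rd t)
=p^{-1}\Gamma\left(\frac{\varrho-\alpha}{p}\right).
$$

\begin{lemma}\label{lem:core}
Let $\varrho>\alpha\vee0$, let $h$ be a gauge, let $D\subset\sph$ be Borel, and
let $c\ge0$. Then $M_D(r)/h(r)\to cK$ if and only if $R_D(r)/h(r)\to c$.
\end{lemma}

\begin{proof}
Put $g_r(t)=R_D(r/t)/h(r)$. This is a nondecreasing function of $t$, and
$\int g_r\,\rd\nu=M_D(r)/h(r)$ by \eqref{eq:mix}.

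Suppose first that $M_D(r)/h(r)\to cK$. Let $n\ge0$ be an integer and let
$s=(n+1)^{1/p}$. For Borel $f\ge0$, a change of variable gives
$$
\int_0^\infty f(t)\,e^{-nt^p}\,\nu(\rd t)
=s^\alpha\int_0^\infty f(t/s)\,\nu(\rd t).
$$
Applying this to $f=g_r$ and to $f(t)=ct^\varrho$, we obtain
$$
\int_0^\infty g_r(t)\,e^{-nt^p}\,\nu(\rd t)=s^\alpha\frac{M_D(sr)}{h(r)}
\longrightarrow cKs^{\alpha-\varrho}
=\int_0^\infty ct^\varrho e^{-nt^p}\,\nu(\rd t).
$$
A continuous function $\phi$ with compact support in $(0,\infty)$ is a
continuous function of $e^{-t^p}\in[0,1]$. By the Weierstrass theorem it is
therefore a uniform limit of polynomials in $e^{-t^p}$. Since the total masses
$\int g_r\,\rd\nu$ converge, it follows that
$$
\int_0^\infty g_r(t)\phi(t)\,\nu(\rd t)\longrightarrow
\int_0^\infty ct^\varrho\phi(t)\,\nu(\rd t).
$$
Take $\phi\ge0$ with $\int\phi\,\rd\nu=1$, supported first in $[1-\epsilon,1]$
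and then in $[1,1+\epsilon]$. By the monotonicity of $g_r$,
$$
c(1-\epsilon)^\varrho\le\liminf_{r\to\infty}g_r(1)
\le\limsup_{r\to\infty}g_r(1)\le c(1+\epsilon)^\varrho.
$$
Letting $\epsilon\downarrow0$ gives $R_D(r)/h(r)=g_r(1)\to c$.

Now suppose that $R_D(r)/h(r)\to c$, so that $g_r(t)\to ct^\varrho$ for each
$t>0$. Fix $\beta\in(\alpha\vee0,\varrho)$ and $\gamma>\varrho\vee2$, and let
$r\ge r_0$. If $r/t\ge r_0$, then $R_D(r/t)\le Ch(r/t)$, and \eqref{eq:potter}
gives $g_r(t)\le C(t^\beta+t^\gamma)$. If $r/t<r_0$, then
$R_D(r/t)\le C(t/r)^\gamma$ by \eqref{eq:small}, and \eqref{eq:powers} gives
$g_r(t)\le Ct^\gamma$. Since $\beta>\alpha$, the function $t^\beta+t^\gamma$ is
$\nu$-integrable. Dominated convergence yields $\int g_r\,\rd\nu\to cK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:core} with $c=\sigma(D)$. It shows that $R$ satisfies
\eqref{eq:rv} with gauge $h$ if and only if $M$ satisfies \eqref{eq:rv} with
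gauge $Kh$. This gives the second equivalence, and also $R_D(r)/M_D(r)\to1/K$
when $\sigma(\partial D)=0$ and $\sigma(D)>0$. The first equivalence is Lemma
\ref{lem:id} below.
\end{proof}

\section{Tails of Infinitely Divisible Distributions}\label{sec:id}

Tempering plays no role in this section. We use one standard fact
\cite[Theorem 25.17]{Sato}: if the L\'evy measure of an infinitely divisible
vector $Y$ has bounded support, then $\rE e^{\langle z,Y\rangle}$ is finite for
all $z\in\mathbb R^d$ and is obtained by replacing $iz$ with $z$ in
\eqref{eq:LK}.

\begin{lemma}\label{lem:id}
Let $\mu=ID(0,M,b)$, let $\varrho>0$, and let $h$ be a gauge. If one of $\mu$
and $M$ satisfies \eqref{eq:rv}, then so does the other.
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$ and a Borel set $D\subset\sph$, and let
$D^\epsilon=\{u\in\sph:\mathrm{dist}(u,D)<\epsilon\}$. For $r\ge1$ put
$$
B=\{|x|>r,\ x/|x|\in D\},\qquad
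B'=\{|x|>(1-\epsilon)r,\ x/|x|\in D^\epsilon\}.
$$
If $x\in B$ and $|y|\le\epsilon r/2$, then $x+y\in B'$, because the directions
of $x$ and $x+y$ differ by at most $2|y|/|x|<\epsilon$.

Let $a=r^{3/4}$ and $m=M_\sph(a)$. Splitting \eqref{eq:LK} at $|x|=a$ shows that
$\mu$ is the law of $Y+\xi_1+\dots+\xi_N$, where all variables are independent,
$N$ is Poisson with mean $m$, the $\xi_j$ have law $m^{-1}M|_{\{|x|>a\}}$ (there
are none if $m=0$), and
$$
Y\sim ID(0,M|_{\{|x|\le a\}},b_a),\qquad
b_a=b-\int_{|x|>a}\frac{x}{1+|x|^2}M(\rd x).
$$
Let $\eta=\rP(|Y|>\epsilon r/2)$. On the event $|Y|\le\epsilon r/2$, the sum can
lie in $B$ only if $N\ge2$, or $N=1$ and $\xi_1\in B'$. On the same event, it
lies in $B'$ whenever $N=1$ and $\xi_1\in B$. Since $\rP(N\ge2)\le m^2$,
\begin{equation}\label{eq:two}
\mu(B)\le M(B')+m^2+\eta,\qquad (1-\eta)e^{-m}M(B)\le\mu(B').
\end{equation}

We claim that $\eta$ and $m^2$ are $o(h(r))$. For a unit vector $v$ and
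$|x|\le a$, the number $w=\langle v,x\rangle/a$ satisfies $|w|\le|x|\wedge1$, so
$$
e^w-1-\frac{w}{1+|x|^2}\le w^2+\frac{|w|\,|x|^2}{1+|x|^2}\le2(|x|^2\wedge1).
$$
Also $|b_a|\le|b|+M_\sph(1)$. Hence $\rE e^{\langle v,Y\rangle/a}\le C$,
uniformly in $r$ and $v$. Markov's inequality in the $2d$ coordinate directions
gives $\eta\le C\exp\{-\epsilon r^{1/4}/(2\sqrt d)\}$, which is $o(h(r))$ by
\eqref{eq:powers}. Next, $M_\sph(r)=O(h(r))$. This is clear if $M$ satisfies
\eqref{eq:rv}. If $\mu$ does, it follows from the second inequality in
\eqref{eq:two} with $D=\sph$, since $\eta,m\to0$. Now \eqref{eq:powers}, with
$\beta=3\varrho/4$ and $\gamma\in(\varrho,9\varrho/8)$, gives
$m^2=O(r^{-9\varrho/8})=o(h(r))$. This proves the claim.

Let $\lambda$ be the measure assumed to satisfy \eqref{eq:rv} and let $\lambda'$
be the other one. By \eqref{eq:two} and the claim,
\begin{equation}\label{eq:sym}
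\lambda'_D(r)\le(1+o(1))\,\lambda_{D^\epsilon}((1-\epsilon)r)+o(h(r)),
\end{equation}
and the same holds with $\lambda$ and $\lambda'$ interchanged. The sets
$\partial D^\epsilon$ are disjoint for distinct $\epsilon$, so all but countably
many are $\sigma$-null. Letting $\epsilon\downarrow0$ outside this countable set
in \eqref{eq:sym}, and in the interchanged inequality with $D=\sph$, we get
$$
\limsup_{r\to\infty}\frac{\lambda'_D(r)}{h(r)}\le\sigma(\overline D)
\qquad\text{and}\qquad
\liminf_{r\to\infty}\frac{\lambda'_\sph(r)}{h(r)}\ge1.
$$
If $\sigma(\partial D)=0$, apply the first bound to both $D$ and
$\sph\setminus D$. Since $\lambda'_D+\lambda'_{\sph\setminus D}=\lambda'_\sph$,
the second bound then forces $\lambda'_D(r)/h(r)\to\sigma(D)$.
\end{proof}

\end{document}
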